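# Counting the $k$-gonal biembeddings of complete multipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $k\ge3$. We show that every large complete equipartite graph satisfying the obvious necessary conditions has an orientable, face 2-colourable embedding in which all faces are $k$-cycles. If the graph has $n$ vertices and $E$ edges, the number of non-isomorphic such embeddings is $n^{2(1-2/k)E}\mathrm e^{O(n^2)}$. Unless there are 3, 4 or 5 parts, we determine this number up to a factor $\mathrm e^{o(n^2)}$. We also show that every large Latin square, and every Steiner triple system of large order $n\equiv3,7\pmod{12}$, has an orientable biembedding.

## 1. Introduction

Fix $k\ge3$. Let $G=K_{m\times t}$ be the complete multipartite graph with $m\ge2$ parts of size $t\ge1$. It has $n=mt$ vertices and $E=n(n-t)/2$ edges.

A *$k$-gonal biembedding* of $G$ is a cellular embedding in a closed orientable surface whose faces are bounded by $k$-cycles and can be properly 2-coloured. (These are called *simple* in [5].) Let $N_k(m,t)$ be the number of isomorphism classes of such embeddings.

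Each colour class decomposes $G$ into $k$-cycles, and the Euler characteristic $n-E+2E/k$ is even. So $N_k(m,t)=0$ unless $(m,t)$ is *admissible*, meaning that
$$2\mid n-t,\qquad k\mid E,\qquad E\equiv n\pmod 2,\qquad k\text{ is even if }m=2.$$

### Previous results

Costa and Pasotti [5], extending Cavenagh, Donovan and Yazıcı [3], proved
$$N_k(n,1)\ge k^{k/2+o(k)}\,2^{nH(1/4)/(2k)^2+o(n)}$$
for $k\equiv3\pmod4$ and infinitely many $n$, where $H$ is the binary entropy. For odd $k$, $t\in\{1,2,k\}$ and infinitely many $n$, they found $2^{nH(1/4)/(2k(k-1))+o(n)}$ biembeddings with faces of length $k$. These faces need not be cycles when $k>9$.

Lower bounds of size $2^{\Theta(n\log n)}$ are known for two related classes: biembeddings whose face lengths are multiples of $k$ (Costa [4]), and certain embeddings with faces of a doubly even length, without the colouring condition (Grannell and McCourt [10]).

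For $k=3$, Bonnington, Grannell, Griggs and Širáň [2] obtained $2^{\Omega(n^2)}$ biembeddings of $K_n$ in certain residue classes. The best lower bounds I know of are those of Grannell, Griggs and Knor [8, 9] for complete and complete tripartite graphs. They have the form $n^{(a-o(1))n^2}$, for small constants $a$ and restricted families of $n$. The upper bound for $K_n$ is $n^{(1/3+o(1))n^2}$; see [6].

### New results

Let $A$ be the adjacency matrix of $G$, and put
$$\Delta=\frac{\operatorname{tr}A^k}{2E}=t^{k-2}\,\frac{(m-1)^{k-1}+(-1)^k}{m}.$$
For admissible pairs $\Delta=\Theta(n^{k-2})$, and each edge lies in $\Delta+O(n^{k-3})$ cycles of length $k$.

**Theorem 1.** *Fix $k\ge3$. As $n\to\infty$, uniformly over all admissible $(m,t)$,*
$$\left((1-o(1))\frac{\Delta}{2^{k/2-1}\mathrm e^{k-1}}\right)^{2E/k}\le N_k(m,t)\le\left((1+o(1))\frac{\Delta}{\mathrm e^{k-1}}\right)^{2E/k}.$$
*Up to the $o(1)$ term, the lower bound is an equality if $m\notin\{3,4,5\}$, and the upper bound is an equality if $k=m=3$.*

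In particular, if $n\equiv3\pmod4$ and $k\mid\binom n2$, then
$$N_k(n,1)=\left((1+o(1))\frac{n^{k-2}}{2^{k/2-1}\mathrm e^{k-1}}\right)^{n^2/k}.$$
For $k=3$ this attains the optimal exponent $a=1/3$, for all large $n\equiv3,7\pmod{12}$.

One colour class can even be prescribed. Call a $k$-cycle decomposition *thin* if no two vertices lie together on more than $n/\log n$ of its cycles. Every triangle decomposition is thin.

**Theorem 2.** *Fix $k\ge3$. If $(m,t)$ is admissible and $n$ is large, then every thin $k$-cycle decomposition of $K_{m\times t}$ is a colour class of a $k$-gonal biembedding. In particular, this holds for every Steiner triple system of large order $n\equiv3,7\pmod{12}$ and every Latin square of large order.*

We do not treat $k$ growing with $n$.

### Method

Keevash's decomposition theorem supplies a second decomposition, but gluing the two decompositions gives a surface with pinch points. The main new ingredient is a sparse system of switches, installed in advance, that can remove all the pinch points (Section 5).

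The counting follows Keevash [12] and Linial and Luria [16]. Lemma 5 is a weighted version of the random greedy analysis in [1]. Lemma 9 is a regularity boost in the spirit of [7]. Near-perfect packings were used to build embeddings by Rödl and Thomas [17], and the toroidal $K_{3,3,3}$ underlying our switch was used in [2].

## 2. Preliminaries

In a graph, *cycle* means $k$-cycle. In an oriented graph it means directed $k$-cycle. A *packing* is a set of edge-disjoint cycles, and a *decomposition* is a packing covering every edge. The *corner* of a cycle at a vertex $x$ is the pair of its edges at $x$. For a real function $w$ on cycles, put $\partial w(e)=\sum_{C\ni e}w(C)$.

### 2.1 Links

Let $D$ be an orientation of $G$. Let $\mathcal B$ be a decomposition of $D$, called black, and let $\mathcal W$ be a packing in $D$, called white. Write $\alpha(e)$ and $\beta(e)$ for the successors of an arc $e$ on its black and white cycles.

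The *link* $\Lambda_x(\mathcal W)$ is the digraph whose nodes are the arcs at $x$, with the following steps:

- $e\mapsto\beta(e)$ for each in-arc $e$ covered by $\mathcal W$;
- $f\mapsto\alpha^{-1}(f)$ for each out-arc $f$.

Its components are paths and closed paths. We call the latter *circuits*.

Call $\mathcal W$ a *mate* of $\mathcal B$ if it is a decomposition and every link is a single circuit. Gluing discs to all black and white cycles then gives a closed surface, oriented by $\mathcal B$ and the reverse of $\mathcal W$.

Every biembedding arises in this way. Each isomorphism class arises from at most $4\cdot n!=\mathrm e^{o(n^2)}$ triples $(D,\mathcal B,\mathcal W)$, so it suffices to count these triples.

### 2.2 Templates and Keevash's theorem

By passing to a subsequence of any sequence of counterexamples, we may assume that $m$ is constant or $m\to\infty$. We define vertex *classes* $V_i$, of common size $\ell$, and a *template* on the set of classes.

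- If $m\to\infty$, there is one class and the template is a loop.
- If $m$ is constant, the classes are the parts. The template for undirected graphs is $K_m$. For oriented graphs it has both arcs between any two distinct classes, except that for $k=m=3$ it is the directed triangle $1\to2\to3\to1$.

Every template edge lies on a closed $k$-walk. Implicit constants may depend on $k$ and the template. In Sections 2–5 all graphs respect the template.

A *block* is the set of edges lying over one template edge. The *block vector* of a function on edges lists its sums over the blocks. Its *degree vector* at $x$ lists its sums over the edges between $x$ and each class, with in-arcs and out-arcs listed separately in the oriented case.

We identify a graph with its indicator function. It is *divisible* if:

- its block vector is an integer combination of those of closed $k$-walks of the template;
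- its degree vector at each $x\in V_i$ is an integer combination of those of corners at $i$ of such walks.

A graph with a decomposition is divisible. Deleting a packing preserves divisibility.

A *request* specifies a set $S$ of vertices and a class $V_j$. It asks for a vertex of $V_j$ adjacent to all of $S$, with a prescribed direction for each edge in the oriented case. All requested edges must be allowed by the template. The *size* of the request is $|S|$.

**Theorem 3 (Keevash [13], [14, Theorem 7.4]).** *Given $k$ and the template, there are $s\ge8$ and $\delta>0$ such that the following holds for large $n$ and $n^{-\delta}\le\omega\le\delta$. A divisible graph or oriented graph has a decomposition provided that:*

1. *for some $d\ge\omega n^{k-2}$, every edge lies in $(1\pm\omega^s)d$ cycles;*
2. *every request of size at most $s$ has at least $\omega n$ solutions.*

This is the following special case of the cited theorem. Take uniformity 2, a label set with $k$ labels for each class, and the complete partite labelled complex. Colour edges by their blocks. Decompose into the family of all cycles on the label set that respect the template, with unused labels isolated.

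Keevash's divisibility condition is then the one above. His regularity condition follows from (1), by spreading weight $1/d$ evenly over the labelled copies of each cycle. His extendability condition follows by applying (2) one vertex at a time. His parameter $\omega$ is taken to be a fixed power of ours. A similar specialisation is worked out in [15, §3].

We fix
$$\gamma=\frac1{100k},\qquad \kappa=\frac{\min(\gamma,\delta)}{10(s+k)^2},\qquad p=n^{-\kappa}.$$

### 2.3 Cells and concentration

We will partition the edges into *cells*, which are either single edges or the cycles of a decomposition. An edge set $F$ is *rainbow* if its edges lie in distinct cells. Write $\overline F$ for the union of the cells containing an edge of $F$.

**(F1)** *All but $O(n^{k-3})$ cycles through an edge $e$ are rainbow.*

Indeed, suppose two edges of such a cycle share a cell. Either $k=3$ and the cycle is that cell, or one of the two edges has an end lying neither on $e$ nor on the other edge. Given the remaining vertices, that end has at most $k$ possible values.

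Now suppose independent random choices are made on the cells. Fix the choice on the cell of $e$, and count rainbow cycles through $e$ satisfying a condition on the choices at their cells. Each of the $O(n)$ other cells at an end of $e$ affects the count by $O(n^{k-3})$. Each remaining cell affects it by $O(n^{k-4})$, and not at all if $k=3$. McDiarmid's inequality gives:

**(F2)** *Such a count is within $n^{k-7/3}$ of its mean with probability $1-\exp(-\Omega(n^{1/3}))$. With the same probability, a count depending on $O(n)$ cells, each affecting it by $O(1)$, is within $n^{2/3}$ of its mean.*

We also use the fact that deleting a subgraph of maximum degree $\theta n$ destroys $O(\theta n^{k-2})$ cycles through any remaining edge.

## 3. Packing lemmas

Lemmas 4–6 apply to both graphs and oriented graphs.

**Lemma 4.** *Let $K\ge1$, $\theta\ge n^{-1/2}$ and $K^2\theta=o(1)$. Let $Z$ be a union of cells with maximum degree $O(\theta n)$. Consider a list of tasks, each with a nonempty set of $O(1)$ root vertices, such that each vertex is a root of $O(\theta n)$ tasks.*

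*Suppose task $i$ has a random set $F_i$ of $O(1)$ edges, which contains any given edge with probability $O(K/n)$ if that edge meets a root, and $O(K/n^2)$ otherwise. Then there are outcomes $F_i$ such that the sets $\overline{F_i}$ are disjoint from each other and from $Z$, and their union has maximum degree $O(K\theta n)$.*

*Proof.* There are $O(\theta n^2)$ tasks, so $\sum_i\Pr(e\in F_i)=O(K\theta)$ for every edge $e$. Hence the expected degrees of any vertex in the sets $\overline{F_i}$ sum to at most $cK\theta n$, for a constant $c$.

Choose the $F_i$ in turn, each conditioned to avoid $Z$ and the earlier sets $\overline{F_j}$. Stop if the union of those earlier sets has a degree above $4cK\theta n$.

Before stopping, the excluded event has probability $O(K^2\theta)\le1/2$, so conditioning at most doubles probabilities. Each degree therefore has bounded increments whose conditional means sum to at most $2cK\theta n$. By Freedman's inequality, we stop with probability at most $n\mathrm e^{-\Omega(\theta n)}<1$. ∎

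**Lemma 5.** *Let $H$ have $n$ vertices, $N$ edges and minimum degree $\Omega(n)$. Let $w$ be a function on its cycles with $0\le w\le w_*=\Theta(n^{2-k})$ and $\partial w=1\pm n^{-1/5}$. Suppose each of at most $n^2$ rules assigns to every packing a set of $O(n^{k-2})$ flagged cycles.*

*Then there are at least $\big((1-o(1))/(w_*\mathrm e^{k-1})\big)^{N/k}$ packings that can be ordered as $C_1,\dots,C_I$ so that:*

1. *the uncovered edges have maximum degree $O(n^{1-\gamma})$;*
2. *for each rule, $C_i$ is flagged for $\{C_1,\dots,C_{i-1}\}$ for at most $\sqrt n$ values of $i$.*

*Proof.* For $I=\lceil(1-n^{-\gamma})N/k\rceil$ steps, choose a cycle of uncovered edges with probability proportional to $w$. Put
$$q_i=1-ki/N,\qquad \xi_i=3n^{-1/5}q_i^{-12k}.$$
For $i\le I$ we have $q_i^{-k}=O(n^{0.01})$ and $\xi_i=o(1)$.

We track two kinds of variable.

- For each edge $e$, the total weight of cycles $C\ni e$ with $C-e$ uncovered. Here put $j=k-1$.
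- For each vertex, the proportion of its edges that are uncovered. Here put $j=1$.

Each variable $X_i$ is a weighted count of uncovered $j$-sets of edges. It starts at $1\pm n^{-1/5}$ and changes by $O(1/n)$ per step. We claim that with probability $1-o(1)$ all of them satisfy $X_i=(1\pm\xi_i)q_i^j$ throughout. Stop the process at the first failure.

Before stopping, the total available weight is $(1\pm\xi_i)Nq_i^k/k$. The cycles through two given edges have total weight $O(1/n)$. So the next cycle meets a given uncovered $j$-set with probability $(1\pm3\xi_i)jk/(Nq_i)$.

It follows that the conditional drift of $X_i/q_i^j$ is at most $4k^2\xi_i/(Nq_i)$ in absolute value. The accumulated drift up to time $i$ is at most
$$12k\,n^{-1/5}\int_{q_i}^1q^{-12k-1}\,dq\le\xi_i/3.$$
The martingale part has increments $O(n^{-0.99})$ and conditional variances $O(n^{-0.99}/N)$. By Freedman's inequality it stays within $n^{-1/5}\le\xi_i/3$, except with probability $\exp(-\Omega(\sqrt n))$. The initial error is also at most $\xi_i/3$. A union bound proves the claim, and hence (1).

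Before stopping, a given rule flags the next cycle with probability $O(n^{-1.99})$. Chernoff's bound gives (2) with probability $1-o(1)$.

Each successful sequence has probability at most $\prod_{i<I}(1+o(1))kw_*/(Nq_i^k)$, and each packing comes from at most $I!$ sequences. The count now follows from
$$\prod_{i<I}\frac{Nq_i}{k}\ge I!,\qquad \prod_{i<I}q_i\ge\mathrm e^{-N/k},\qquad (N/k-I)\log n=o(n^2).\qquad∎$$

Let $H$ be $G$ or an orientation of $G$. A subgraph $R\subseteq H$ is a *reserve* if:

- **(R1)** its maximum degree is at most $2pn$;
- **(R2)** for some $d_R=\Theta(p^{k-1}n^{k-2})$, every edge $e$ of $H$ lies in $(1\pm n^{-1/5})d_R$ cycles $C$ with $C-e\subseteq R$;
- **(R3)** every request of size at most $s$ has $\Omega(p^sn)$ solutions in $R$.

**Lemma 6.** *Let $H$ be divisible, with reserve $R$. Suppose a packing in $H-R$ leaves uncovered a subgraph $Y\subseteq H-R$ of maximum degree $O(n^{1-\gamma})$. Then $Y\cup R$ has a decomposition in which each cycle has at most one edge of $Y$.*

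*Proof.* Make each $e\in Y$ a task rooted at its ends. Its random set is $C-e$, where $C$ is uniform among the cycles in (R2). Apply Lemma 4 with single-edge cells, $K=p^{1-k}$ and $\theta=n^{-\gamma}$. This covers $Y$ using a subgraph of $R$ of maximum degree $O(p^{1-k}n^{1-\gamma})$.

The remainder of $R$ is divisible and still satisfies (R3). Each of its edges lies in $(1\pm n^{-\gamma/2})d_R$ of its cycles. Theorem 3 applies with $\omega=p^{s+k}$. ∎

**Proposition 7.** *If $(m,t)$ is admissible, then $G$ has at least $((1-o(1))\Delta/\mathrm e^{k-1})^{E/k}$ thin decompositions.*

*Proof.* We first check that $G$ is divisible. With one or two classes this just says that $k\mid E$ and all degrees are even. So let the template be $K_m$ with $m\ge3$.

The degree vector $(t,\dots,t)\in\mathbb Z^{m-1}$ has even sum. It is therefore a sum of 0/1 vectors with exactly two ones, and each of these comes from a corner.

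The block vector is the multigraph $t^2K_m$, which has even degrees and $E$ edges. For $k=3$ it has a triangle decomposition by Hanani's theorem [11]: for $m\ge3$, the multigraph $\lambda K_m$ has one whenever its degrees are even and its size is divisible by 3.

For $k\ge4$, let $\Gamma$ be the lattice generated by closed $k$-walks. Appending a back-and-forth step to a closed $(k-2)$-walk shows that $2e-2f\in\Gamma$ for adjacent edges $e,f$, and hence for all $e,f$.

If $k$ is odd, the reduction of $\Gamma$ modulo 2 contains all triangles, hence the cycle space. If $k$ is even, it contains all 4-cycles, hence all even-sized members of the cycle space. Thus $t^2K_m\equiv2je\pmod\Gamma$ for an edge $e$ and an integer $j$ with $k\mid2j$. Finally, $2ke\in\Gamma$, and $ke\in\Gamma$ if $k$ is even. So $G$ is divisible.

Put each edge in $R$ independently with probability $p$. By (F2), we can fix an outcome in which $R$ is a reserve and each edge of $G-R$ lies in $(1\pm n^{-1/5})(1-p)^{k-1}\Delta$ cycles of $G-R$.

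Apply Lemma 5 to $G-R$ with constant weights. Use one rule for each pair of vertices, flagging the cycles that contain both. Complete each packing by Lemma 6. Any two vertices then lie together on at most $\sqrt n+O(pn)$ cycles, so the decomposition is thin.

Completion adds $O(pn^2)$ cycles. Hence each decomposition arises from at most $\exp(O(pn^2\log n))=\mathrm e^{o(n^2)}$ packings. Replacing $N=E-O(pn^2)$ by $E$ in the count also costs only a factor $\mathrm e^{o(n^2)}$. ∎

## 4. Good orientations

Let $\mathcal B$ be a thin decomposition of $G$. Its cycles are now the cells.

If $k=m=3$, orient all its triangles as $V_1\to V_2\to V_3\to V_1$ and put $\rho=1$. Otherwise orient its cycles independently and uniformly at random and put $\rho=1/2$. Let $D$ be the resulting orientation of $G$, and put $d=\rho^{k-1}\Delta$.

**Lemma 8.** *With probability $1-o(1)$, the orientation is* good*, meaning that:*

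- **(D1)** *every arc lies in $d+O(n^{k-7/3})$ cycles;*
- **(D2)** *every request of size $j\le s$ has $(\rho^j+o(1))\ell$ solutions;*
- **(D3)** *if $k=3$, then for every path $u\to x\to u'$ there are at least $n/100$ black corners $y\to x\to z$ with $y,z\notin\{u,u'\}$, $z\to u$ and $u'\to y$.*

*Proof.* The case $k=m=3$ is immediate. Otherwise (D1) follows from (F1) and (F2).

By thinness, all but $o(n)$ vertices of the requested class are joined to $S$ by $|S|$ edges in distinct cells. So (F2) gives (D2).

For (D3) we have $m\ge4$. Fix $x$ and distinct neighbours $u,u'$ in $G$. The black triangles at $x$ pair off its neighbours. At least $(m-1)t/2-t\ge n/8$ pairs miss the part of $u$. Label each such pair $y,z$ so that $y$ is outside the part of $u'$, and discard any pair containing $u'$.

The edges $xz$, $zu$ and $u'y$ lie in three different black triangles. So the required directions occur with probability $1/8$. Apply (F2) and a union bound. ∎

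Fix a good orientation. We will use the following consequence of (D2).

**Rainbow extension.** Suppose we build a bounded configuration one vertex at a time, using requests of size at most $s$. At each step, exclude the $O(1)$ vertices already used or lying on a cell already used. Also exclude the $O(n/\log n)$ vertices lying on a cell together with two earlier vertices. There remain $\Omega(n)$ choices, and the new arcs lie in new, distinct cells.

Let $L\subseteq\mathbb R^D$ be the span of the cycles of $D$. In this section and the next, $\|\cdot\|$ is the maximum norm.

**Lemma 9.** *Let $D'$ be obtained from $D$ by deleting a subgraph of maximum degree $o(n)$. For every $g\in L$ there is a real function $w$ on the cycles of $D'$ such that $\|w\|=O(n^{2-k}\|g\|)$ and $|g-\partial w|\le\|g\|/2$ on $D'$.*

*Proof.* Assume $\|g\|=1$, and note that $D'$ satisfies (D2). We subtract three corrections $\partial w$ from $g$, each with $\|w\|=O(n^{2-k})$. Thus $g$ remains in $L$ and has norm $O(1)$ throughout.

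*Blocks.* The block vector of $g$ is a combination of those of closed $k$-walks, with coefficients $O(n^2)$. By (D2), each such walk is the class sequence of $\Omega(n^k)$ cycles of $D'$. Spread its coefficient evenly over them. After this correction the block vector is zero.

*Degrees.* For each class $V_i$, choose a basis among the corner vectors at $i$. Let $c_\tau(x)=O(n)$ be the coordinates of the degree vector of $g$ at $x\in V_i$. Since the block vector is zero, $\sum_{x\in V_i}c_\tau(x)=0$.

For distinct $x,x'\in V_i$, there are $\Omega(n^{k-1})$ paths $P$ on $k-1$ vertices that form cycles of $D'$ with both $x$ and $x'$, with a corner of type $\tau$ there. The difference $xP-x'P$ of these two cycles has degree vector $\tau$ at $x$, $-\tau$ at $x'$, and zero elsewhere.

For every $\tau$ and every ordered pair $(x,x')$, subtract $c_\tau(x)/\ell$ times the average of this difference. The $\tau$-coordinate at $x$ decreases by
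$$\sum_{x'}\frac{c_\tau(x)-c_\tau(x')}{\ell}=c_\tau(x).$$
Each cycle receives weight $O(n\cdot n^{1-k})$, and all degree vectors are now zero.

Call the set of arcs of $D'$ in one block with a given head, or with a given tail, a *star*. Since $D-D'$ has maximum degree $o(n)$, the sum of $g$ on each star is $o(n)$.

*Arcs.* For $e=a_0b_0\in D'$, choose uniformly a signed hexagon
$$h_e=a_0b_0-a_1b_0+a_1b_1-a_2b_1+a_2b_2-a_0b_2$$
on six distinct vertices, with all its arcs in $D'$ and in the block of $e$. There are $(\rho^5+o(1))\ell^4$ choices.

Next choose uniformly a directed path in $D'$ on $k-2$ further vertices, whose first vertex receives arcs from all the $b_i$ and whose last vertex sends arcs to all the $a_i$. There are $\Omega(n^{k-2})$ choices. The path completes each arc of the hexagon to a cycle, and the signed sum of these six cycles is $h_e$.

Subtract $\sum_{e\in D'}g(e)\,\mathbb E h_e$, expressed through these cycles. Each configuration has weight $O(n^{-k-2})$, and each cycle lies in $O(n^4)$ configurations. So the weights are $O(n^{2-k})$.

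The first terms of the hexagons cancel $g$ on $D'$. What remains on an arc $f=ab$ comes from the other five positions. By (D2), the probability that $f$ occupies a given position in $h_e$ is as follows, and is zero if the stated condition fails.

| Position | Condition on $e=a_0b_0$ in the block of $f$ | Probability |
|---|---|---|
| $a_1b_0$ | $b_0=b$ and $e\ne f$ | $(1+o(1))/(\rho\ell)$ |
| $a_1b_1$ | $ab_0\in D'$, and $e,f$ share no vertex | $(1+o(1))/(\rho\ell)^2$ |
| $a_2b_1$ | $e,f$ share no vertex | $(1+o(1))/(\rho\ell^2)$ |

The other two positions are symmetric to the first two.

In the first row, $e$ ranges over one star with one arc removed. In the other rows, it ranges over at most $n$ disjoint stars with $O(n)$ arcs removed in total. Each star has sum $o(n)$, so each position contributes $o(1)$. ∎

## 5. Constructing mates

**Proposition 10.** *Let $(m,t)$ be admissible, and let $\mathcal B$ be a thin decomposition with a good orientation. Then $\mathcal B$ has at least $((1-o(1))d/\mathrm e^{k-1})^{E/k}$ mates.*

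Together with Lemma 8, this proves Theorem 2.

### 5.1 A permutation lemma and two trades

Permutations are composed from right to left. Let $c_j$ be the permutation $(j\ \ j{+}1\ \ j{+}2)$.

**Lemma 11.** *Let $r\ge3$, and let $\sigma\in S_r$ have an odd number of orbits. Then $\sigma c_1^{\epsilon_1}\cdots c_{r-2}^{\epsilon_{r-2}}$ has a single orbit for some $\epsilon_1,\dots,\epsilon_{r-2}\in\{0,1\}$.*

*Proof.* Put $\sigma_0=\sigma$. We choose $\sigma_j=\sigma_{j-1}c_j^{\epsilon_j}$ inductively so that no orbit of $\sigma_j$ lies inside $[j]=\{1,\dots,j\}$.

The two candidates for $\sigma_j$ agree with $\sigma_{j-1}$ on $[j-1]$, and they differ at $j$. An orbit inside $[j]$ would have to contain $j$. Given the values on $[j-1]$, only one image of $j$ closes such an orbit. So at least one candidate works.

Every orbit of $\sigma_{r-2}$ contains $r-1$ or $r$, so there are at most two. Their number is odd, because every $c_j$ is even. ∎

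A *trade* is an oriented graph with two decompositions, called states 0 and 1. We first build two trades for triangles. Each has three vertex sets $U_1,U_2,U_3$, with arcs directed $U_1\to U_2\to U_3\to U_1$.

**The switch.** Let each $U_i$ be a copy of $\mathbb Z_3$, and take all 27 arcs. State $\epsilon$ consists of the triangles $(a,b,c)$ with $a+b+c=\epsilon$.

At each of these nine *branch vertices*, the in-arcs and out-arcs can be labelled $e_i,f_i$ for $i\in\mathbb Z_3$ so that the corners in state $\epsilon$ are
$$e_i\mapsto f_{i+\epsilon}.\tag{1}$$
Choose one vertex of $U_1$ as the root.

**The parity trade.** At each vertex, the two states of a trade give two bijections from in-arcs to out-arcs. Call the vertex *odd* if they differ by an odd permutation.

Start with $U_1,U_2$ copies of $\mathbb Z_3$ and $U_3=\{0,1\}$. Let state 0 consist of the triangles $(a,a+c,c)$, and state 1 of the triangles $(a,a+1-c,c)$. These cover the same arcs. They differ by a transposition at each vertex of $U_1\cup U_2$, and by a permutation of order three at each vertex of $U_3$.

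Take a red graph on seven points with degrees $3,3,3,3,3,3,2$, namely $K_{3,3}$ with one edge subdivided. From its complement delete one edge at the point of degree 4, and call the result blue. The blue graph has the same degree sequence, with a different point of degree 2.

Place a copy of the trade at each of the seven points. For each red edge, identify a $U_1$-vertex of one of its two copies with a $U_1$-vertex of the other. Do the same with $U_2$-vertices for blue edges. Use no vertex twice.

Two copies share at most one vertex, so the result is an oriented graph. We change the state of all seven copies together. The identified vertices are then even, and exactly two vertices are odd. They are nonadjacent, one in $U_1$ and one in $U_2$. These are the roots.

**General $k$.** In both trades, replace each arc from $U_3$ to $U_1$ by its own directed path of length $k-2$. Every triangle becomes a $k$-cycle. At the new vertices the two states have the same corner.

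Both trades have maximum degree at most 8 and map homomorphically to the directed $k$-cycle. They can therefore be placed over any closed $k$-walk of the template.

### 5.2 Proof of Proposition 10

**Step 1: the reserve and the trades.** Independently for each black cycle, with probability $kp$ put one uniformly chosen arc of it in $R$. By (D1), (D2), thinness, (F1) and (F2), we can fix an outcome in which $R$ is a reserve, with $d_R=p^{k-1}d$. It is rainbow by construction.

List the vertices as $x_1,\dots,x_n$, running through the classes cyclically. The template then allows an arc from the class of $x_i$ to that of $x_{i+1}$. For each $i<n$, we embed a parity trade with roots $x_i,x_{i+1}$.

By rainbow extension, a trade with $j$ non-root vertices has $\Omega(n^j)$ rainbow embeddings with the given roots. A uniformly random one satisfies the hypothesis of Lemma 4 with $K=1$. Apply that lemma with $\theta=p$ and $Z=\overline R$. Let $X_0$ be the union of $R$ and the parity trades.

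Choose $r=O(pn)$ with $r\ge3$ and $r$ at least the maximum degree of $X_0$. In the same way, avoiding $\overline{X_0}$, embed $r-2$ switches rooted at each vertex. Let $X$ be the union of $X_0$ and all switches. Then $X$ is rainbow, and $\overline X$ has maximum degree $O(pn)$.

**Step 2: the wiring.** A *demand at $x$* is a pair $(f,e)$ consisting of an out-arc and an in-arc of $X$ at $x$. Step 3 will realise each demand by a fixed path from $f$ to $e$ in $\Lambda_x$. We make three kinds of demand.

(a) Suppose $x$ is a non-root branch vertex of a switch, labelled as in (1). Demand $(f_0,e_1)$ and $(f_1,e_2)$. In the two states, the link visits these six arcs in the respective orders
$$e_0,f_0,e_1,f_1,e_2,f_2\qquad\text{and}\qquad e_0,f_1,e_2,f_0,e_1,f_2.$$
The two paths have the same ends and the same nodes. Changing the state therefore does not change the node sets of the components of $\Lambda_x$.

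(b) Label the arcs at $x$ of the $j$-th switch rooted at $x$ as $e_{j,i},f_{j,i}$, for $i\in\{j,j+1,j+2\}$. Do this so that state $\epsilon_j$ has corners
$$e_{j,i}\mapsto f_{j,\,c_j^{\epsilon_j}(i)}.$$
Demand $(f_{j+1,i},e_{j,i})$ for $1\le j\le r-3$ and $i\in\{j+1,j+2\}$.

For each $i\in[r]$, exactly one arc $e_{j,i}$ and one arc $f_{j',i}$ are unused by these demands. Call them *entrance $i$* and *exit $i$*. The link passes through the switches in decreasing order of $j$. So for every choice of states, this part of $\Lambda_x$ consists of $r$ paths, and
$$\text{entrance }i\text{ leads to exit }c_1^{\epsilon_1}\cdots c_{r-2}^{\epsilon_{r-2}}(i).\tag{2}$$

(c) For each out-arc of $X_0$ at $x$, make a demand from it to an entrance. For each in-arc of $X_0$ at $x$, make a demand from an exit to it. Use distinct entrances and distinct exits.

Overall, each arc of $X$ is the first member of at most one demand and the second member of at most one.

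**Step 3: realising the demands.** Consider a demand $(f,e)$ at $x$. Write $\alpha^{-1}(f)=ux$ and $\alpha(e)=xu'$. Since $X$ is rainbow and $k\ge3$, these arcs lie outside $X$ and are all distinct as the demand varies.

Choose a black corner $y\to x\to z$ with $y,z\notin\{u,u'\}$. Choose directed paths of length $k-2$ from $z$ to $u$ and from $u'$ to $y$, avoiding $x$. We require the arcs of these two paths to lie in distinct cells, different from the cell of the corner.

This gives two white *connector cycles*,
$$u\to x\to z\leadsto u\qquad\text{and}\qquad y\to x\to u'\leadsto y.$$
They create the required path in $\Lambda_x$:
$$f\mapsto ux\mapsto xz\mapsto yx\mapsto xu'\mapsto e.$$

There are $\Omega(n^{1+2(k-3)})$ choices. For $k=3$ this is (D3). For $k\ge4$ it follows by rainbow extension, since the template has the necessary walks of length $k-2$. (When $m=2$, the vertices $u,u',y,z$ lie in one class and $k$ is even.)

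Regard the demand as a task with roots $u,x,u'$. Its random set consists of $yx$, $xz$ and the two paths, for a uniform choice. A choice is determined by the corner and the $2(k-3)$ inner vertices. So the probability bounds of Lemma 4 hold with $K=1$.

Every root lies on the black cycle of $f$ or of $e$, so each vertex is a root of $O(pn)$ tasks. Lemma 4, with $\theta=p$ and $Z=\overline X$, realises all demands simultaneously.

Let $\mathcal P$ consist of all connector cycles and all switches in state 0. It is a packing in $D-X_0$ whose union has maximum degree $O(pn)$.

*Claim: no link $\Lambda_x(\mathcal P)$ has a circuit.*

Every node of a circuit must be covered by $\mathcal P$. Consider a corner at $x$ of a connector cycle built for a demand at another vertex. It contains an arc of one of the two chosen paths. No other arc of that arc's black cycle is covered, so the corner is not on a circuit.

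Every other white step of $\Lambda_x$ belongs to a switch or to the path realising a demand at $x$. Follow the link forwards from it. By Step 2, we reach either an in-arc of $X_0$, or an out-arc $f$ of a switch that starts no demand. In the first case that in-arc is uncovered. In the second case $\alpha^{-1}(f)$ is uncovered. This proves the claim.

**Step 4: many completions.** Let $\mathcal T$ consist of the parity trades in state 0. Let $Q$ be the set of arcs covered by $\mathcal P\cup\mathcal T$, and put $D'=D-R-Q$.

Let $w_R$ equal $1/d_R$ on the cycles of $R$, and let $w_0$ equal $1/d$ on the cycles of $D'$. Both $D$ and $Q$ have decompositions, so
$$g=1_D-1_Q-\partial w_R-\partial w_0\in L.$$
We have $g=0$ on $Q$, $|g|\le n^{-1/5}$ on $R$, and $g=o(1)$ on $D'$.

Apply Lemma 9 repeatedly until the residual has norm at most $n^{-1/5}$. The values outside $D'$ never change, and until we stop the norm at least halves each time. The corrections therefore sum to $o(n^{2-k})$. We obtain weights on the cycles of $D'$ with
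$$w=(1+o(1))/d,\qquad \partial w=1\pm n^{-1/5}\ \text{ on }D'.$$

Given a packing $\mathcal M$ in $D'$, call a corner of uncovered arcs *closing* if adding it to $\mathcal P\cup\mathcal M$ would create a new circuit. Each arc belongs to at most one closing corner at each of its ends. Thus there are $O(n^2)$ closing corners, and $O(n)$ of them involve a given vertex.

For each vertex $y$, flag the cycles that contain $y$ and have a closing corner at some vertex. There are $O(n^{k-2})$ such cycles. Since $|D'|=E-O(pn^2)$, Lemma 5 with these rules gives at least
$$\big((1-o(1))d/\mathrm e^{k-1}\big)^{E/k}\tag{3}$$
packings $\mathcal M$.

From each such $\mathcal M$, delete every cycle that had a closing corner when it was added. Call the result $\mathcal M'$. At most $\sqrt n$ cycles are deleted at any vertex. By the claim, no link of $\mathcal P\cup\mathcal M'$ has a circuit.

The graph $D$ is divisible because $\mathcal B$ decomposes it. So Lemma 6 extends $\mathcal P\cup\mathcal T\cup\mathcal M'$ to a decomposition $\mathcal W$ of $D$.

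Every corner of a white cycle outside $\mathcal P\cup\mathcal M'$ contains an arc of $X_0$. Hence every circuit of $\Lambda_x(\mathcal W)$ contains an arc of $X_0$. By demands (b) and (c),
$$\text{every circuit of }\Lambda_x(\mathcal W)\text{ contains an entrance at }x.\tag{4}$$
This holds for all states of the parity trades.

**Step 5: removing the pinch points.** The circuits of all the links correspond to the orbits of $\alpha^{-1}\beta$ on the $E$ arcs. This permutation is even, because $\alpha$ and $\beta$ have the same cycle type. The total number of circuits is therefore congruent to $E$, and hence to $n$, modulo 2.

It follows that an even number of vertices have an even number of circuits. Changing the state of the $i$-th parity trade changes the parity of the number of circuits exactly at $x_i$ and $x_{i+1}$. Working along $x_1,\dots,x_n$, we can make this number odd at every vertex.

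Now fix $x$. Define $\sigma\in S_r$ by letting $\sigma(i)$ be the index of the first entrance met after exit $i$ in $\Lambda_x$. By (a), switches rooted at other vertices affect neither $\sigma$ nor (4).

By (2) and (4), when the switches rooted at $x$ have states $\epsilon_j$, the circuits of $\Lambda_x$ correspond to the orbits of $\sigma c_1^{\epsilon_1}\cdots c_{r-2}^{\epsilon_{r-2}}$. Taking all $\epsilon_j=0$ shows that $\sigma$ has an odd number of orbits. Lemma 11 then gives states for which $\Lambda_x$ is a single circuit. Doing this at every vertex produces a mate of $\mathcal B$.

The mate differs from $\mathcal M$ in $O(pn^2)$ cycles. So each mate arises from at most $\exp(O(pn^2\log n))=\mathrm e^{o(n^2)}$ of the packings counted in (3). ∎

### 5.3 The lower bounds in Theorem 1

Suppose $(k,m)\ne(3,3)$. Proposition 7, Lemma 8 and Proposition 10 give at least
$$\left((1-o(1))\frac{\Delta}{\mathrm e^{k-1}}\right)^{E/k}\cdot2^{E/k}\cdot\left((1-o(1))\frac{\Delta}{(2\mathrm e)^{k-1}}\right)^{E/k}$$
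triples $(D,\mathcal B,\mathcal W)$. By §2.1, this is the lower bound in Theorem 1.

For $k=m=3$ we use one orientation, with $\rho=1$. This gives $((1-o(1))\Delta/\mathrm e^2)^{2E/3}$, as claimed.

## 6. Upper bounds

The next lemma is the entropy argument of [16].

**Lemma 12.** *Let $H$ be $G$ or any orientation of $G$. Suppose the average number of cycles through an edge is at most $d_*$, where $d_*=\Omega(n^{k-2})$. Then $H$ has at most $((1+o(1))d_*/\mathrm e^{k-1})^{E/k}$ decompositions.*

*Proof.* Let $d_e$ be the number of cycles through $e$. Take a uniformly random decomposition $\mathcal W$, and give the edges independent uniform labels in $[0,1]$. Reveal the cycle containing each edge, in decreasing order of labels.

Condition on $\mathcal W$ and on the label $y$ of $e$. The edge $e$ is still uncovered at its turn with probability $y^{k-1}$. Given this, a cycle through $e$ that is rainbow with respect to $\mathcal W$ is wholly uncovered with probability $y^{k(k-1)}$.

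By (F1), the chain rule and Jensen's inequality, the entropy of $\mathcal W$ is at most
$$\sum_e\int_0^1y^{k-1}\log\big(d_ey^{k(k-1)}+O(n^{k-3})\big)\,dy\le E\int_0^1y^{k-1}\log\big(d_*(y^{k(k-1)}+O(1/n))\big)\,dy.$$
The right side equals $\frac Ek\big(\log d_*-(k-1)+o(1)\big)$. ∎

A biembedding is determined by two decompositions of $G$. So Lemma 12 gives the general upper bound in Theorem 1.

It remains to prove the sharper bound for $m\notin\{3,4,5\}$. Write $\operatorname{dec}(D)$ for the number of decompositions of $D$. Then
$$N_k(m,t)\le\sum_D\operatorname{dec}(D)^2,$$
where $D$ ranges over the Eulerian orientations of $G$. We show that orientations with unusually many cycles are too rare to matter.

Write the adjacency matrix of $D$ as $(A+S)/2$. Then $S$ is skew-symmetric, $S\mathbf 1=0$ and $\|S\|_F^2=2E$.

Let $S_1$ be the part of $S$ belonging to singular values at least $n^{3/4}$. It is skew-symmetric, has rank at most $\sqrt n$, and vanishes on $\ker S$. Put
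$$\lambda=\lambda(D)=\frac{\|S_1\|_F^2}{2E}\in[0,1].$$

**Lemma 13.** *Uniformly for $\mu\in[0,1]$, at most $2^E\exp(-\mu E/2+o(n^2))$ orientations have $\lambda(D)\ge\mu$.*

*Proof.* We may assume $2E\mu>1$. The skew-symmetric matrices of Frobenius norm 1 and rank at most $\sqrt n$ contain a $(1/n)$-net of size $\exp(O(n^{3/2}\log n))$. This follows by rounding singular value decompositions.

Since $\langle S,S_1\rangle=\|S_1\|_F^2$, the inequality $\lambda\ge\mu$ implies $\langle S,U\rangle\ge\sqrt{2E\mu}-1$ for some $U$ in the net.

For a uniformly random orientation of $G$ and fixed $U$, the quantity $\langle S,U\rangle$ is a weighted sum of independent signs whose squared coefficients sum to at most 2. Hoeffding's inequality bounds the probability by $\exp(-\mu E/2+O(n))$. Take a union bound over the net. ∎

**Lemma 14.** *If $m=2$ or $m\ge6$, then $\operatorname{tr}(A+S)^k\le(1+k\lambda/4+o(1))\operatorname{tr}A^k$.*

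*Proof.* The operator norm of $S-S_1$ is at most $n^{3/4}$. The matrices $A$, $S_1$ and $S-S_1$ all have Frobenius norm at most $n$. As $k\ge3$, replacing $S$ by $S_1$ changes the trace by $O(n^{k-1/4})$, which is negligible.

Put $\hat A=A/(n-t)$, $\hat S=S_1/(n-t)$, $b=1/(m-1)$ and $a=\sqrt{(1+b)/2}$. Then
$$\operatorname{tr}\hat A^k=1+(-1)^kb^{k-1},\qquad \|\hat S\|_F^2=2a^2\lambda,\qquad \|\hat S\|_{\rm op}\le a.$$
The last inequality holds because the nonzero singular values of a real skew-symmetric matrix come in pairs.

If $m=2$, then $k\ge4$ is even, and the Eulerian condition gives $\hat A\hat S=\hat S\hat A=0$. Hence $\operatorname{tr}(\hat A+\hat S)^k\le2+2\lambda$, which suffices.

Let $m\ge6$, so that $b\le1/5$. Write $\hat A=J+B$, where $J$ is the orthogonal projection onto the constant vectors. Then $\|B\|_{\rm op}=b$, and $J$ annihilates $B$ and $\hat S$ on both sides.

Transposition gives $\operatorname{tr}(B+\hat S)^k=\operatorname{tr}(B-\hat S)^k$, so the terms of odd degree in $\hat S$ cancel. In every other term involving $\hat S$, bound two factors $\hat S$ in Frobenius norm and the rest in operator norm. This gives
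$$\operatorname{tr}(\hat A+\hat S)^k-\operatorname{tr}\hat A^k\le\lambda F,\qquad F=2\sum_{\substack{j\ge2\\ j\text{ even}}}\binom kja^jb^{k-j}.$$
It remains to check that $F\le\frac k4\big(1+(-1)^kb^{k-1}\big)$.

- For $k=3$ this reads $3b(1+b)\le\frac34(1-b^2)$, which is equivalent to $b\le1/5$.
- For $k=4$ it reads $6b^2(1+b)+\frac12(1+b)^2\le1+b^3$, which is equivalent to $(5b-1)(2b+1)\le0$.
- For $k\ge5$, use $a+b<1$ and $0<a-b\le2^{-1/2}$. These give $F\le(a+b)^k+(a-b)^k\le1+2^{-5/2}<\frac54(1-5^{-4})$. ∎

The average number of cycles through an arc of $D$ is at most $2^{-k}\operatorname{tr}(A+S)^k/E$. By Lemma 14 this is at most $(1+o(1))2^{1-k}\Delta\,\mathrm e^{k\lambda/4}$. Lemma 12 therefore gives
$$\operatorname{dec}(D)^2\le\left((1+o(1))\frac{\Delta}{(2\mathrm e)^{k-1}}\right)^{2E/k}\mathrm e^{\lambda(D)E/2}.$$
Splitting $[0,1]$ into intervals of length $1/n$ and applying Lemma 13 gives $\sum_D\mathrm e^{\lambda(D)E/2}\le2^E\mathrm e^{o(n^2)}$. Hence
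$$N_k(m,t)\le\left((1+o(1))\frac{\Delta}{2^{k/2-1}\mathrm e^{k-1}}\right)^{2E/k}.$$
This completes the proof of Theorem 1. ∎
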